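\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\bgamma}{{\boldsymbol{\gamma}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
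\newcommand{\tg}{\tilde{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diff}{\operatorname{Diff}}

\title[Moduli spaces of SL conifolds]{Moduli spaces of special Lagrangian conifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pacini's theorem on the moduli space of a special
Lagrangian submanifold of $\C^m$ with conical singularities and asymptotically
conical ends. An explicit identity replaces the Lagrangian neighbourhood
theorems. The maximum principle, separation of variables and interior estimates
replace the theory of elliptic operators on weighted Sobolev spaces. A single
application of the Implicit Function Theorem covers all rates, with or without
stability.
\end{abstract}

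\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

An $m$-dimensional submanifold of $\C^m$, or of a Calabi-Yau manifold, is
\textit{special Lagrangian} (SL) if the K\"ahler form $\omega$ and the imaginary
part of the holomorphic volume form $\Omega$ both vanish on it. Harvey and Lawson
\cite{HL} introduced these submanifolds and showed that they minimize volume.

Their deformation theory begins with McLean \cite{McL}, who proved that compact
SLs move in smooth moduli spaces. Marshall \cite{Mar} and Pacini \cite{Pac:AC}
treated SLs with \textit{asymptotically conical} (AC) ends, and Joyce \cite{J2}
treated compact \textit{conically singular} (CS) SLs. Pacini
\cite[Theorem 5.3]{Pac} then dealt with \textit{conifolds} in $\C^m$, which may
have ends of both kinds. He showed that their moduli space is locally the zero
set of a smooth map between finite-dimensional spaces. When the singularities are
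stable he proved that it is smooth and computed its dimension.

The proof in \cite{Pac}, expanded in \cite{Pac:ext}, is the only one we know of.
It draws on three theories developed elsewhere: Lagrangian neighbourhoods adapted
to the ends \cite{J1,Pac:ext}, Joyce's regularity results \cite{J1}, and the
Fredholm theory and change of index formula in weighted Sobolev spaces
\cite{LM,Pac:wt}. It then treats decaying and growing rates at infinity
separately, each with its own decomposition of the closed $1$-forms and its own
nonlinear map.

This paper proves the full theorem, restated as Theorem \ref{thm:main}, without
any of these theories. Three observations make this possible.
\begin{enumerate}
\item In $\C^m$ the SL equations for a normal graph are polynomial. In
particular, the graph is Lagrangian exactly when an explicit $1$-form, quadratic
in the normal field and free of its derivatives, is closed (Lemma
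\ref{l:identities}). No construction is needed on the ends.
\item Since $L$ is minimal, negative powers of the Euclidean distance are global
barriers for its Laplacian (Lemma \ref{l:barrier}).
\item The Laplacian becomes surjective on a space $\cD$ obtained by dropping the
decay condition at the singularities (Proposition \ref{p:laplace}). The
obstruction space is the part of $\cD$ not accounted for by decaying functions,
constants and rigid motions. One index count then gives all the dimensions.
\end{enumerate}
From analysis we assume only textbook facts: interior elliptic estimates and the
Dirichlet problem \cite{GT}, eigenfunction expansions on compact manifolds, the
stability of the Fredholm index, and the Implicit Function Theorem.

The individual tools have precedents. The treatment of moving singularities, the
use of moment maps and the notion of stability are Joyce's \cite{J2}, and are
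used here as in \cite{Pac}. Lemma \ref{l:identities} makes explicit, for the
foliation by normal planes, Weinstein's theorem that a transverse Lagrangian
foliation determines a Lagrangian neighbourhood \cite[Theorem 7.1]{W}. That
foliation is also used, together with rescaled charts, by Ye \cite{Ye}. Weighted
H\"older spaces appear in this subject in \cite{Mar,DG}. Separation of variables
on minimal cones is the method of Caffarelli, Hardt and Simon \cite{CHS}, and
Green kernels like those in Lemma \ref{l:cone} appear for instance in \cite{CL}.
The barriers come from the classical computation behind the monotonicity formula.
Lemma \ref{l:cohomology} condenses the arguments of \cite[Section 2.3]{Pac}. Our
contribution is the shorter route to the theorem.

Section \ref{s:analysis} contains the linear theory. Section \ref{s:lag}
describes deformations as normal graphs and Section \ref{s:sl} sets up the SL
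equation. Section \ref{s:moduli} proves the theorem and compares it with the
earlier results.

\medskip
\noindent\textbf{Standing assumptions:} $m\geq 3$ and $L$ is connected, as in
\cite{Pac}.

\section{Geometry and analysis of conifolds}\label{s:analysis}

A \textit{cone} will be a dilation-invariant $m$-dimensional submanifold
$\cone\subset\C^m\setminus\{0\}$ whose link $\Sigma=\cone\cap\{|x|=1\}$ is
compact and connected. We write $r=|x|$, and $\tg$ for the induced metric.

\begin{definition}\label{d:conifold}
An immersion $\iota:L^m\to\C^m$ is a \textit{conifold} with \textit{rate}
$\bbeta=(\bmu,\blambda)\in\R^s\times\R^l$ if, outside a compact set, $L$ is a
disjoint union of \textit{ends} $S_1,\dots,S_{s+l}$ of the following form.
\begin{itemize}
\item For $i\leq s$ (CS ends), $S_i$ is identified with a region $\{r<r_i\}$ in a
cone $\cone_i$, and $\beta_i>2$.
\item For $i>s$ (AC ends), $S_i$ is identified with a region $\{r>r_i\}$ in a
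cone $\cone_i$, and $\beta_i<2$.
\item There are points $p_i\in\C^m$ such that, as $r\to0$ or $r\to\infty$
respectively,
\[
|\widetilde\nabla^k(\iota(x)-p_i-x)|=O(r^{\beta_i-1-k})\quad\text{for all }k\geq0.
\]
\end{itemize}
\end{definition}

``Far out'' will mean for small $r$ on a CS end and for large $r$ on an AC end.
Let $\chi_i$ be a smooth function supported in $S_i$ and equal to $1$ far out.
Let $g$ be the induced metric and $\Delta=d^*d$. Fix positive smooth functions
$\rho$ and $\rho^\bgamma$ equal to $r$ and $r^{\gamma_i}$ on each $S_i$. Notice
that $\rho^{\bbeta-2}$ tends to $0$ along every end, and that
$g-\tg_i=O(r^{\beta_i-2})$, with the corresponding bounds on derivatives.

It follows that $\rho^{-2}g$ is asymptotically cylindrical, hence complete and of
bounded geometry. Around each $x\in L$ take geodesic coordinates for this metric
on a ball $B_x$ of small fixed radius. When working in $B_x$ we may replace
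$\iota$ by $\rho(x)^{-1}(\iota-\iota(x))$. This immersion is nondegenerate and
has all derivatives bounded, uniformly in $x$. We call these the
\textit{rescaled charts}.

Fix $a\in(0,1)$. For a tensor $T$, written in the $g$-orthonormalized coordinate
frames, set
\[
\|T\|_{C^{k,a}_\bgamma}:=\sup_{x\in L}\ \|T\|_{C^{k,a}(B_x)}/\rho^{\bgamma}(x).
\]
Smaller balls give equivalent norms. We define $C^k_\bgamma$ in the same way, and
give $C^\infty_\bgamma:=\bigcap_kC^k_\bgamma$ its Fr\'echet topology. A vector
field in $C^{k,a}_{\bbeta-1}$ has size $O(\rho^{\bbeta-2})$ in the rescaled
charts. Interior estimates \cite[Chapters 6 and 9]{GT} give, uniformly in $x$ and
also for distributional solutions,
\begin{equation}\label{e:interior}
\|u\|_{C^{2,a}(\frac12B_x)}\leq
C\big(\|\rho^2\Delta u\|_{C^{0,a}(B_x)}+\|u\|_{L^1(B_x)}\big),
\end{equation}
where the norms are taken in the coordinates. All of this applies to a cone too,
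with $\rho=r$. Our three main Banach spaces are
\[
\cX:=C^{2,a}_\bbeta(L),\qquad \cY:=C^{0,a}_{\bbeta-2}(L),\qquad
\cZ:=\{\alpha\in C^{1,a}_{\bbeta-1}(T^*L):d\alpha=0\}.
\]

\subsection{The Laplace operator on minimal conifolds}

In this subsection $\iota$ is minimal.

\begin{lemma}\label{l:barrier}
For $\delta\in(2-m,0)$, the map
$\Delta:C^{2,a}_\delta(L)\to C^{0,a}_{\delta-2}(L)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $R=|\iota-p|$ for some $p\in\C^m$. Minimality gives $\Delta R^2=-2m$. Hence
for $\gamma\in(2-m,0)$, wherever $R\neq0$,
\[
\Delta R^\gamma=|\gamma|\big(m-(2-\gamma)|\nabla R|^2\big)R^{\gamma-2}
\geq|\gamma|(m-2+\gamma)R^{\gamma-2}.
\]
Set $w_\gamma:=\sum_{i=1}^{s+l}|\iota-p_i|^\gamma$. This function is locally
integrable, and equals $+\infty$ at finitely many points at most. Elsewhere
$w_\gamma\geq c\rho^\gamma$ and $\Delta w_\gamma\geq c\rho^{\gamma-2}$ with
$c>0$. Far out, $w_\gamma\leq C\rho^\gamma$. Recall that a function cannot have a
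local maximum at a point where its Laplacian $\Delta=d^*d$ is negative.

Given $f\in C^{0,a}_{\delta-2}$, choose $M$ with $M\Delta w_\delta>|f|$. Exhaust
$L$ by smooth compact domains and solve $\Delta u_n=f$ on them with zero boundary
values. Then $\pm u_n-Mw_\delta$ has no interior maximum, so
$|u_n|\leq Mw_\delta$. By \eqref{e:interior} a subsequence converges to a
solution in $C^{2,a}_\delta$.

Now let $u\in C^{2,a}_\delta$ be harmonic. Take
$2-m<\gamma_1<\delta<\gamma_2<0$. For every $\varepsilon>0$ the function
$\pm u-\varepsilon(w_{\gamma_1}+w_{\gamma_2})$ is negative far out and has no
local maximum, so it is negative everywhere. Thus $u=0$.
\end{proof}

\begin{definition}\label{d:exceptional}
A number $\gamma$ is \textit{exceptional} for a cone $\cone$ if $\cone$ carries a
nonzero harmonic function $r^\gamma\sigma$ with $\sigma\in C^\infty(\Sigma)$,
\textit{i.e.} if $\gamma(\gamma+m-2)$ is an eigenvalue of $\Delta_\Sigma$. Let
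$d(\cone,\beta)$ be the dimension of the span of these functions for
$0\leq\gamma\leq\beta$; it is zero if $\beta<0$. The rate $\bbeta$ is
\textit{non-exceptional} if no $\beta_i$ is exceptional for $\cone_i$. We set
$d_i:=d(\cone_i,\beta_i)$.
\end{definition}

The exceptional numbers form a discrete set which misses $(2-m,0)$. On a cone,
write $X_\gamma:=C^{2,a}_\gamma(\cone)$ and
$Y_\gamma:=C^{0,a}_{\gamma-2}(\cone)$, with the same exponent at both ends. A
cut-off shows that $X_\delta+X_\beta$ is the H\"older space with weight
$r^\delta+r^\beta$, and similarly for $Y_\delta+Y_\beta$.

\begin{lemma}\label{l:cone}
Let $\delta\in(2-m,0)$ and let $\beta>\delta$ be non-exceptional for $\cone$. Let
$\hat\Delta$ be the Laplacian of a metric on $\cone$ which is sufficiently close
to $\tg$ in the weighted norm $C^2_0$. Then $\hat\Delta:X_\gamma\to Y_\gamma$ is
an isomorphism for $\gamma=\delta$ and $\gamma=\beta$, and the kernel of
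$\hat\Delta$ on $X_\delta+X_\beta$ has dimension $d(\cone,\beta)$.
\end{lemma}

\begin{proof}
Consider first the metric $\tg$. Put $t=\log r$ and let $\sigma_n$ be an
orthonormal basis of eigenfunctions of $\Delta_\Sigma$. On the coefficient of
$\sigma_n$, the operator $r^2\Delta_{\tg}$ acts as
$-(\partial_t-\gamma_n^+)(\partial_t-\gamma_n^-)$, where $\gamma_n^-\leq2-m$ and
$\gamma_n^+\geq0$ are the corresponding exceptional numbers. Solving these
ordinary differential equations shows that the kernel is zero on $X_\delta$ and
on $X_\beta$. On $X_\delta+X_\beta$ it is spanned by the
$r^{\gamma_n^+}\sigma_n$ with $\gamma_n^+<\beta$.

For $\gamma\in\{\delta,\beta\}$ define fundamental solutions $k_n$ by
\[
(\gamma_n^+-\gamma_n^-)\,k_n(t):=
\begin{cases}
\min(e^{\gamma_n^-t},e^{\gamma_n^+t})&\text{if }\gamma<\gamma_n^+,\\
\min(e^{\gamma_n^-t},e^{\gamma_n^+t})-e^{\gamma_n^+t}&\text{if }\gamma>\gamma_n^+.
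\end{cases}
\]
Since $\gamma_n^+-\gamma_n^-\geq1$, we have $|k_n(t)|\leq e^{\gamma t-\kappa|t|}$
for all $n$, where $\kappa>0$ is the distance from $\gamma$ to the exceptional
set. Given $f\in Y_\gamma$, convolve the $n$-th coefficient of $r^2f$ with $k_n$
and sum over $n$. This gives a distributional solution of $\Delta_{\tg}u=f$, and
by Minkowski's inequality
\[
\|u(t,\cdot)\|_{L^2(\Sigma)}\leq
C\int_\R e^{\gamma(t-\tau)-\kappa|t-\tau|}e^{\gamma\tau}\,d\tau
=\frac{2C}{\kappa}\,e^{\gamma t}.
\]
By \eqref{e:interior}, $u\in X_\gamma$. So $\Delta_{\tg}$ maps $X_\delta$,
$X_\beta$ and $X_\delta+X_\beta$ onto $Y_\delta$, $Y_\beta$ and
$Y_\delta+Y_\beta$.

In each of the three cases $\hat\Delta$ is close to $\Delta_{\tg}$ in operator
norm. It is therefore also surjective, with a kernel of the same dimension.
\end{proof}

From now on $\bbeta$ is non-exceptional and $\beta_i>2-m$ for all $i$. Fix
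$\delta\in(2-m,0)$ smaller than every $\beta_i$. We enlarge $\cX$ by relaxing the
condition on the CS ends:
\[
\cD:=\{u\in C^{2,a}_{(\delta,\blambda)}(L):\Delta u\in\cY\}\supset\cX.
\]
Set $N_0:=\sum_{i\leq s}d_i$ and $N_\infty:=\sum_{i>s}d_i$.

\begin{prop}\label{p:laplace}
The quotient $\cD/\cX$ has dimension $N_0$. The map $\Delta:\cD\to\cY$ is
surjective and its kernel has dimension $N_\infty$.
\end{prop}

\begin{proof}
Cutting off $g-\tg_i$ on a distant annulus $\{R\leq r\leq2R\}$ of $S_i$ gives a
metric on $\cone_i$ which equals $g$ far out on $S_i$ and is $C^2_0$-close to
$\tg_i$. Let $\hat\Delta_i$ be its Laplacian, and let
$K_i\subset X_\delta+X_{\beta_i}$ be the $d_i$-dimensional kernel given by Lemma
\ref{l:cone}.

Along $S_i$, one of the rates $\delta$, $\beta_i$ is more restrictive than the
other. Call it \textit{strong}, and the other \textit{weak}. The strong rate is
$\beta_i$ on a CS end and $\delta$ on an AC end. We claim:
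\begin{itemize}
\item[($*$)] if $\chi_iu\in X_{\rm weak}$ and $\chi_i\Delta u\in Y_{\rm strong}$,
there is a unique $\ell_i(u)\in K_i$ such that
$\chi_i(u-\ell_i(u))\in X_{\rm strong}$.
\end{itemize}
Indeed, solve $\hat\Delta_iv=\hat\Delta_i(\chi_iu)$ with $v\in X_{\rm strong}$
and take $\ell_i(u)=\chi_iu-v$. For uniqueness, note that at the opposite end of
$\cone_i$ the weight $r^\delta+r^{\beta_i}$ is comparable to $r^{\rm strong}$. So
an element of $K_i$ with the strong rate along $S_i$ lies in $X_{\rm strong}$,
and therefore vanishes.

If $v\in K_i$ then $\Delta(\chi_iv)$ has compact support and $\ell_i(\chi_iv)=v$.
Hence $(\ell_i)_{i\leq s}$ maps $\cD$ onto $\bigoplus_{i\leq s}K_i$, with kernel
$\cX$. This proves the first statement.

Next, $(\ell_i)_{i>s}$ maps the harmonic functions in $\cD$ to
$\bigoplus_{i>s}K_i$. Its kernel lies in $C^{2,a}_\delta(L)$, so it is zero by
Lemma \ref{l:barrier}. It is onto because, by the same lemma, $\chi_iv$ can be
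made harmonic by adding an element of $C^{2,a}_\delta(L)$.

Finally, given $f\in\cY$, solve $\hat\Delta_iu_i=\chi_if$ with
$u_i\in X_{\beta_i}$ for $i>s$. The error $f-\Delta\sum_{i>s}\chi_iu_i$ vanishes
far out on the AC ends. It thus lies in $C^{0,a}_{\delta-2}(L)$, and Lemma
\ref{l:barrier} removes it.
\end{proof}

\subsection{Cohomology of conifolds}

Call an end \textit{decaying} if $\rho^\bbeta\to0$ along it. These are the CS
ends and the AC ends with $\beta_i<0$; the remaining AC ends have $\beta_i>0$.
Let $H^j_\bbeta$ be the cohomology of the smooth forms which vanish far out on
the decaying ends. It is the cohomology of $L$ relative to those ends, so its
dimension $b^j_\bbeta$ is finite. If $\blambda<0$ then $b^1_\bbeta$ is the
compactly-supported Betti number $b^1_c(L)$. If $\blambda>0$ it is the number
called $b^1_{c,\bullet}(L)$ in \cite{Pac}. We have $b^0_\bbeta=0$ if there is a
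decaying end, and $b^0_\bbeta=1$ otherwise.

\begin{lemma}\label{l:cohomology}
The map $d:\cX\to\cZ$ has kernel $H^0_\bbeta$ and cokernel isomorphic to
$H^1_\bbeta$.
\end{lemma}

\begin{proof}
Nonzero constants lie in $\cX$ exactly when there is no decaying end. This gives
the kernel.

Let $\cZ_0$ consist of the smooth closed $1$-forms which, far out, vanish on the
decaying ends and are pulled back from the link on the others. Pulled-back forms
have rate $-1$, so $\cZ_0\subset\cZ$. By homotopy invariance every class in
$H^1_\bbeta$ has a representative in $\cZ_0$. If $du\in\cZ_0$ then, far out, $u$
is independent of $r$ and is constant on each decaying end. These constants all
vanish if and only if $u\in\cX$. Thus
$H^1_\bbeta\simeq\cZ_0/(\cZ_0\cap d\cX)$, and it remains to show that
$\cZ=\cZ_0+d\cX$.

Let $\alpha\in\cZ$. Moving a loop in $\Sigma_i$ to radius $r$ shows that the
period of $\alpha$ over it is $O(r^{\beta_i})$. So the periods vanish on the
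decaying ends, and the class of $\alpha$ in $H^1(L;\R)$ has a representative
$\alpha_0\in\cZ_0$. Write $\alpha-\alpha_0=du$ and integrate along rays and
cross-sections. This gives $u=c_i+O(r^{\beta_i})$ on $S_i$, for some constants
$c_i$. Therefore
\[
\alpha=\Big(\alpha_0+\sum c_i\,d\chi_i\Big)+d\Big(u-\sum c_i\chi_i\Big)
\in\cZ_0+d\cX.\qedhere
\]
\end{proof}

\section{Lagrangian conifolds}\label{s:lag}

Let $J$ denote multiplication by $\sqrt{-1}$, and let
$\omega=\langle J\cdot,\cdot\rangle$ and $\Omega=dz^1\wedge\dots\wedge dz^m$. If
$\iota$ is a Lagrangian immersion then $d\iota$ extends to a unitary isomorphism
$T_xL\otimes\C\to\C^m$. The second fundamental form can thus be written
$J\,d\iota(A(\cdot,\cdot))$ with $A$ taking values in $TL$, and
$g(A(\cdot,\cdot),\cdot)$ is totally symmetric. We extend $A$ complex-linearly
and set $A_W:=A(W,\cdot)$. On a conifold $A\in C^\infty_{-1}$.

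\begin{lemma}\label{l:identities}
Let $\iota$ be a Lagrangian immersion, $W$ a section of $TL\otimes\C$, and
$f=\iota+d\iota(W)$. Then
\begin{equation}\label{e:Omega}
f^*\Omega={\det}_\C(1+\nabla W+JA_W)\,\iota^*\Omega.
\end{equation}
If $f$ is a normal graph, \textit{i.e.} $W=JV$ for a real vector field $V$, then
\begin{equation}\label{e:omega}
f^*\omega=-d\alpha,\qquad\text{where}\quad
\alpha:=g(V,\cdot)-\tfrac12\,g(V,A_V\,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Set $v=d\iota(W):L\to\C^m$. The Gauss formula reads
$dv=d\iota\circ(\nabla W+JA_W)$, which gives \eqref{e:Omega}. Since $\omega$ has
constant coefficients and $\iota^*\omega=0$,
\[
f^*\omega=d\big(\omega(v,d\iota)+\tfrac12\,\omega(v,dv)\big).
\]
If $W=JV$ then $\omega(v,\cdot)=-\langle d\iota(V),\cdot\rangle$ only sees
tangential components, and the tangential part of $dv$ is $-d\iota\circ A_V$.
This gives \eqref{e:omega}.
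\end{proof}

\subsection{Deformations of Lagrangian conifolds}

Let $\iota$ be a Lagrangian conifold. We first move its singularities, following
\cite[Section 5]{J2} and \cite[Section 3.1]{Pac}.

For $i\leq s$ let $G_i\subset\SU(m)$ be the stabilizer of $\cone_i$, and let
$\mathfrak{m}_i$ be a complement of its Lie algebra in $\mathfrak{su}(m)$. Set
\[
\fe_i:=\C^m\oplus\mathfrak{m}_i,\qquad \fe:=\fe_1\oplus\dots\oplus\fe_s,\qquad
\dim\fe_i=m^2+2m-1-\dim G_i.
\]
We view $y_i\in\fe_i$ as a vector field on $\C^m$, namely a translation plus a
rotation about $p_i$. For small $y_i$ the rigid motions $\exp(y_i)$ produce each
nearby position of the pair $(p_i,p_i+\cone_i)$ under $\SU(m)\ltimes\C^m$ exactly
once. We have $y_i=J\nabla h_{y_i}$ for a unique polynomial $h_{y_i}$ of degree
at most $2$ vanishing at $p_i$.

Shrink $S_i$ so that $p_i\notin\iota(\partial S_i)$. Choose
$\eta_i\in C^\infty_c(\C^m)$ equal to $1$ near $p_i$ and to $0$ near
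$\iota(\partial S_i)$. For small $y\in\fe$ define $\iota_y$ on each CS end by
composing $\iota$ with the time-one flow of $J\nabla(\eta_ih_{y_i})$, and set
$\iota_y=\iota$ elsewhere. Then:
\begin{itemize}
\item $\iota_y$ is a Lagrangian immersion which depends smoothly on $y$.
\item Outside a fixed compact set $K\subset L$, it differs from $\iota$ on each
end by an element of $\SU(m)\ltimes\C^m$. So $\iota_y^*\Omega$ and the induced
$g^y,\nabla^y,A^y$ are independent of $y$ outside $K$.
\item The normal part of $\frac{d}{dt}\iota_{ty}|_{t=0}$ is
$J\,d\iota(\nabla H_y)$, where $H_y:=(\eta_ih_{y_i})\circ\iota$ on the CS ends
and $H_y:=0$ elsewhere.
\end{itemize}

The maps which approach, at rate $\bbeta$, the moved cones on the CS ends and the
original cones on the AC ends are exactly
\[
f_{y,W}:=\iota_y+d\iota_y(W),\qquad W\in C^\infty_{\bbeta-1}(TL\otimes\C).
\]
Let $\cP$ be the space of pairs $(y,W)$, with $y$ small, for which $f_{y,W}$ is
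an immersion. Let $\Diff_\bbeta$ be the group of diffeomorphisms $\phi$ of $L$
which preserve each end far out and satisfy $\phi(x)-x\in C^\infty_{\bbeta-1}$
there. We have $f_{y,W}\circ\phi=f_{y,W'}$, where
$d\iota_y(W')=\iota_y\circ\phi-\iota_y+d\iota_y(W)\circ\phi$. This relation does
not involve $y$ far out, so $\Diff_\bbeta$ acts on $\cP$ by homeomorphisms. In
particular the projection to $\cP/\Diff_\bbeta$ is open.

\begin{lemma}\label{l:slice}
For small $\varepsilon>0$ the map $(y,V)\mapsto[f_{y,JV}]$ is a homeomorphism
from
\[
\{(y,V)\in\fe\oplus C^\infty_{\bbeta-1}(TL):
|y|+\|V\|_{C^1_{\bbeta-1}}<\varepsilon\}
\]
onto an open subset of $\cP/\Diff_\bbeta$.
\end{lemma}

\begin{proof}
The map is continuous. Define $E_y:TL\to\C^m$ by
$E_y(x,\xi)=\iota_y(x)+J\,d\iota_y(\xi)$. Its differential is invertible along
the zero section. So in the rescaled chart at $x$ it is a diffeomorphism on a
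ball of fixed radius around $(x,0)$, and all derivatives of the inverse are
bounded uniformly in $x$ and $y$.

Suppose $f_{y,JV}\circ\phi=f_{y,JV'}$ with $\phi\in\Diff_\bbeta$. Local
injectivity of $E_y$ forces $\phi(x)=x$ whenever the $\rho^{-2}g$-distance from
$x$ to $\phi(x)$ is below a fixed constant. This happens far out, so the fixed
set of $\phi$ is nonempty, open and closed. Thus $\phi$ is the identity and
$V=V'$. Our map is therefore injective.

Now let $|y|+\|W\|_{C^1_{\bbeta-1}}<\varepsilon$. Use the local inverse at
$(x,0)$ to define $(\phi(x),\xi(x)):=E_y^{-1}(f_{y,W}(x))$. In rescaled charts,
$(\phi(x)-x,\xi(x))$ is a smooth function of $(x,y,W(x))$ with uniformly bounded
derivatives. It vanishes for $W=0$ and is independent of $y$ far out. Hence
$\phi$ is uniformly $C^1$-close to the identity of the complete manifold
$(L,\rho^{-2}g)$, so it is a diffeomorphism, and it lies in $\Diff_\bbeta$. With
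$V:=\xi\circ\phi^{-1}$ we get $f_{y,W}=f_{y,JV}\circ\phi$. For two such pairs the
chain rule gives, in rescaled charts,
\[
\|V-V'\|_{C^k(\frac12B_x)}\leq C\big(\|W-W'\|_{C^k(B_x)}+|y-y'|\big).
\]
The last term is absent far out, and $C$ depends only on $k$ and on the
$C^{k+1}_{\bbeta-1}$ norms of $W$ and $W'$. Divide by $\rho^{\bbeta-2}(x)$.
Taking $W'=0$ shows that $V\in C^\infty_{\bbeta-1}$, and the general case shows
that $\mathcal{R}:(y,W)\mapsto(y,V)$ is continuous.

Clearly $\mathcal{R}(y,JV)=(y,V)$. So an open set $U$ of pairs $(y,V)$ has the
same image in $\cP/\Diff_\bbeta$ as the open set $\mathcal{R}^{-1}(U)$, and this
image is open.
\end{proof}

\begin{remark}\label{r:same}
The space $\cP/\Diff_\bbeta$ is the one in which \cite{Pac} works. First,
allowing all diffeomorphisms which preserve each end gives the same quotient.
Indeed, if $f_{y,W}\circ\phi=f_{y',W'}$ then the singular points and cones agree,
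so $y=y'$. Far out, $\phi=(\pi\circ f_{y,W})^{-1}\circ\pi\circ f_{y,W'}$, where
$\pi$ is the nearest-point projection to the asymptotic cone, so
$\phi\in\Diff_\bbeta$.

Second, \cite{Pac} defines the topology through $C^\infty_{\bbeta-1}$ sections of
Lagrangian neighbourhoods modelled on dilation-equivariant neighbourhoods of the
cones. Like $E_y$, these are local diffeomorphisms with uniform bounds in
rescaled charts, and they depend on $y$ far out only through rigid motions. The
proof above uses nothing else, so they define the same topology.
\end{remark}

\section{Special Lagrangian conifolds}\label{s:sl}

\begin{definition}\label{d:moduli}
An immersion $f$ is \textit{special Lagrangian} if $f^*\omega=0$ and
$f^*\Imag\Omega=0$. Given a SL conifold $\iota$, the \textit{moduli space}
$\cM_L$ of its SL deformations with moving singularities and rate $\bbeta$ is,
near $[\iota]$, the subspace of SL classes in $\cP/\Diff_\bbeta$.
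\end{definition}

From now on $\iota$ is a SL conifold. It is then minimal \cite{HL}, and we orient
$L$ so that $\iota^*\Omega=\vol_g$.

\subsection{Setting up the deformation problem}

Applied to $\iota_y$, Equation \eqref{e:omega} assigns to $V$ the $1$-form
\begin{equation}\label{e:alpha}
\alpha=g^y(V,\cdot)-\tfrac12\,g^y(V,A^y_V\,\cdot).
\end{equation}
Since $A^y\in C^\infty_{-1}$ and $\rho^{\bbeta-2}$ is bounded, this is a
continuous polynomial map
$C^{1,a}_{\bbeta-1}(TL)\to C^{1,a}_{\bbeta-1}(T^*L)$. It depends smoothly on $y$
and its linear part is invertible. So near $0$ it has a smooth inverse
$V=V(y,\alpha)$. For $(y,\alpha)$ in a small ball of $\fe\oplus\cZ$, define a
function $F(y,\alpha)$ on $L$ by
\[
F(y,\alpha)\vol_g:=-f_{y,JV}^*\Imag\Omega,\qquad V=V(y,\alpha).
\]

\begin{prop}\label{p:F}
The map $F$ has the following properties.
\begin{enumerate}
\item It is a smooth map into $\cY$.
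\item $dF[0](y,\alpha)=d^*\alpha+\Delta H_y$, and $\Delta H_y$ has compact
support.
\item The map $(y,\alpha)\mapsto[f_{y,JV}]$ is a homeomorphism from $F^{-1}(0)$
onto a neighbourhood of $[\iota]$ in $\cM_L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\iota_y^*\Omega=\theta_y\vol_g$, so that $\theta_y=1$ outside $K$. By
\eqref{e:Omega},
\[
F=-\Imag\big(\theta_y\,{\det}_\C(1-A^y_V+J\nabla^yV)\big).
\]
This is a polynomial in $A^y_V$ and $\nabla^yV$. These lie in
$C^{0,a}_{\bbeta-2}$, which is closed under products. The constant term is
supported in $K$, and the dependence on $y$ is smooth and confined to $K$.

(2) In the direction $(y,\alpha)$ the immersion has velocity $d\iota(W)$, where
$\Imag W=\nabla H_y+\alpha^\sharp$. By \eqref{e:Omega} the first variation of
$f^*\Omega$ is $\tr_\C(\nabla W+JA_W)\vol_g$. Minimality and the symmetry of $A$
give $\tr A_W=0$. Hence $dF[0](y,\alpha)=-\operatorname{div}\Imag W$, as claimed.
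Since $F(y,0)$ is supported in $K$, so is $\Delta H_y$.

(3) Let $F(y,\alpha)=0$. In the rescaled chart $B_x$ the form $\alpha$ becomes
$\rho(x)^{-2}\alpha=du$, where $u$ vanishes at the centre and is small in
$C^{2,a}$. Solving \eqref{e:alpha} pointwise expresses $V$ as a smooth function
of $y$, the position $z$ and $Du$. The equation thus takes the form
\[
\mathcal{F}(y,z,Du,D^2u)=0.
\]
All derivatives of $\mathcal{F}$ are bounded independently of $x$, and
$\mathcal{F}$ does not depend on $y$ unless $B_x$ meets $K$. By (2) the equation
is uniformly elliptic for small arguments. The usual Schauder bootstrap
\cite[Lemma 17.16]{GT} shows that $u$ is smooth, with bounds on $\frac12B_x$ that
depend neither on $x$ nor on the solution.

The difference of two solutions therefore satisfies a uniformly elliptic linear
equation on $\frac12B_x$, with coefficients bounded in every $C^k$. Its
right-hand side is $O(|y-y'|)$ in every $C^k$, and vanishes unless $B_x$ meets
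$K$. The Schauder estimates for this equation give
\begin{equation}\label{e:regularity}
\|V-V'\|_{C^k_{\bbeta-1}}\leq
C_k\big(\|\alpha-\alpha'\|_{C^0_{\bbeta-1}}+|y-y'|\big)\quad\text{for all }k.
\end{equation}
Comparing with the zero solution shows that $V\in C^\infty_{\bbeta-1}$. The same
estimate shows that the $C^{1,a}_{\bbeta-1}$ and $C^\infty_{\bbeta-1}$ topologies
agree on solutions. By Lemma \ref{l:identities} the solutions are exactly the
small SL normal graphs, so Lemma \ref{l:slice} completes the proof.
\end{proof}

\subsection{Stable cones}

Consider the space of functions
\[
\cH:=\Big\{\sum_{i\leq s}c_i\chi_i+H_y:\ c\in\R^s,\ y\in\fe\Big\}.
\]
Its elements lie in $C^\infty_\bgamma$ for $\bgamma=0$, vanish on the AC ends,
and have compactly-supported Laplacian. Hence $\cH\subset\cD$.

\begin{lemma}\label{l:independent}
If none of $\cone_1,\dots,\cone_s$ is a plane, then the image of $\cH$ in
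$\cD/\cX$ has dimension $s+\dim\fe$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 3.1]{J2}. Suppose
$c_i+h_{y_i}\circ\iota=O(r^{\beta_i})$ on a CS end, where $\beta_i>2$. Write
$y_i=v+B$ with $v\in\C^m$ and $B\in\mathfrak{m}_i$. Then $h_v$ and $h_B$ are
homogeneous about $p_i$, of degrees $1$ and $2$.

Letting $r\to0$ gives $c_i=0$. Dividing by $r$ and letting $r\to0$ shows that
$h_v$ vanishes on $p_i+\cone_i$. This cone is Lagrangian, so $v=J\nabla h_v$ is
tangent to it. If $v\neq0$, the closure of the cone would be invariant under
translation along $v$. It would then be smooth at its vertex, hence a plane. So
$v=0$. Dividing by $r^2$ now shows that $B$ is tangent to the cone. Thus $B$ lies
in the Lie algebra of $G_i$, and $B=0$.
\end{proof}

\begin{definition}[\cite{J2,Pac}]\label{d:stable}
A singularity is \textit{stable} if $\cone_i$ is not a plane and its homogeneous
harmonic functions of degree in $[0,2]$ all come from constants and Hamiltonians
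of $\SU(m)\ltimes\C^m$. Equivalently, they span a space of dimension
$1+\dim\fe_i$. We write $\bmu=2+\epsilon$ to mean that, for each $i\leq s$, the
interval $(2,\mu_i]$ contains no exceptional number for $\cone_i$.
\end{definition}

\section{Moduli spaces of special Lagrangian conifolds}\label{s:moduli}

\begin{theorem}[cf. {\cite[Theorem 5.3]{Pac}}]\label{thm:main}
Let $L$ be a SL conifold in $\C^m$ with $s$ CS ends and $l$ AC ends. Assume its
rate $\bbeta=(\bmu,\blambda)$ is non-exceptional and that each entry of
$\blambda$ lies in $(2-m,2)$. Then there are finite-dimensional vector spaces
$\cI$, $\cO$ and a smooth map $\Phi:\cI\to\cO$, defined near $0$, such that
$\Phi^{-1}(0)$ is homeomorphic to a neighbourhood of $L$ in $\cM_L$. If none of
$\cone_1,\dots,\cone_s$ is a plane, then
\begin{equation}\label{e:dims}
\dim\cI=b^1_\bbeta-b^0_\bbeta-s+\sum_{i>s}d_i,\qquad
\dim\cO=\sum_{i\leq s}(d_i-1-\dim\fe_i).
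\end{equation}
If $\bmu=2+\epsilon$ and all singularities are stable, then $\cO=\{0\}$ and
$\cM_L$ is smooth of dimension $\dim\cI$. In particular this dimension is
\begin{enumerate}
\item $b^1_c(L)-s$, if $\blambda\in(2-m,0)$;
\item $b^1_{c,\bullet}(L)-s+\sum_{i>s}d_i$, if $\blambda\in(0,2)$ and $s\geq1$;
\item $b^1(L)-1+\sum_id_i$, if $\blambda\in(0,2)$ and $s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cO$ be a complement of $\cX+\cH$ in $\cD$. It is finite-dimensional by
Proposition \ref{p:laplace}. Near $0$ define
\[
\widetilde F:\fe\oplus\cZ\oplus\cO\to\cY,\qquad
\widetilde F(y,\alpha,u):=F(y,\alpha)+\Delta u.
\]
By Proposition \ref{p:F} this map is smooth, with differential
\[
P(y,\alpha,u)=d^*\alpha+\Delta(H_y+u).
\]
The space $\cZ$ contains $d\cX$ and the forms $d\chi_i$. So the image of $P$
contains $\Delta(\cX+\cH+\cO)=\Delta\cD=\cY$, and $P$ is surjective.

By Proposition \ref{p:laplace}, $\Delta:\cX\to\cY$ has index $N_\infty-N_0$. By
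Lemma \ref{l:cohomology}, $d:\cX\to\cZ$ has index $b^0_\bbeta-b^1_\bbeta$. Since
$\Delta=d^*d$, the map $d^*:\cZ\to\cY$ also has finite-dimensional kernel and
cokernel, and its index is the difference of these two numbers. Thus
$\cI:=\ker P$ has dimension
\begin{equation}\label{e:index}
\dim\cI=\dim\fe+\dim\cO+N_\infty-N_0+b^1_\bbeta-b^0_\bbeta.
\end{equation}

By the Implicit Function Theorem, $\widetilde F^{-1}(0)$ is near $0$ a smooth
manifold, parametrized by a neighbourhood of $0$ in $\cI$. Let $\Phi$ be the
$\cO$-component of this parametrization. Then $\Phi^{-1}(0)$ corresponds to
$\widetilde F^{-1}(0)\cap\{u=0\}=F^{-1}(0)$, and Proposition \ref{p:F}(3) gives
the first statement.

If no CS cone is a plane, Lemma \ref{l:independent} gives
$\dim\cO=N_0-s-\dim\fe$. Substituting into \eqref{e:index} gives \eqref{e:dims}.
If $\bmu=2+\epsilon$ and the singularities are stable, then $d_i=1+\dim\fe_i$ for
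$i\leq s$, so $\cO=\{0\}$. Formulae (1)--(3) are special cases of \eqref{e:dims}.
\end{proof}

\begin{remark}
In the stable case the theorem applies at every point of $\cM_L$, and the
resulting charts are smoothly compatible. Indeed, let $t\mapsto f_t$ be one of
them. It is smooth into $C^{1,a}_{\rm loc}$ and, by \eqref{e:regularity}, bounded
in every $C^k_{\rm loc}$. So all pure $t$-derivatives and all pure
$x$-derivatives of $f_t(x)$ are locally bounded, and $f_t(x)$ is smooth in
$(t,x)$.

A second chart is a finite-dimensional manifold of pairs $(y',V')$. Local
coordinates on it can be chosen among the components of $y'$ and of $V'$ at
finitely many points. The change of slice replaces $y$ by a smooth function $y'$
of $y$, and reparametrizes the CS ends by elements of $G_i$ which depend smoothly
on $y$. The values of $V'$ are smooth in $t$ by their construction in Lemma
\ref{l:slice}.
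\end{remark}

\begin{example}
Let $L\simeq S^{m-1}\times\R$ be a Lawlor neck \cite{Law}. It has $s=0$ and two
ends, asymptotic to transverse planes at rate $2-m$. For
$\lambda_1,\lambda_2\in(2-m,1)\setminus\{0\}$, the triple
$(b^1_\bbeta,b^0_\bbeta,N_\infty)$ is $(1,0,0)$, $(0,0,1)$ or $(0,1,2)$,
according to whether two, one or none of the rates are negative. In each case
$\cM_L$ has dimension $1$, corresponding to dilations. For $\lambda_1<0$ and
$\lambda_2\in(1,2)$ the dimension is $m+1$. The additional deformations are the
translations parallel to the first plane.
\end{example}

\subsection{Comparison with earlier results}

Cases (1) and (2) are the formulae of \cite[Theorem 5.3]{Pac}. The condition
$s\geq1$ in (2) is not stated there, but the exact sequence used in that proof
requires it. For $L=\R^m$ and $\lambda\in(0,1)$, formula (2) would give $1$,
whereas the moduli space is locally a point. For $s=0$, cases (1) and (3) recover
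the theorem of Marshall and Pacini on AC SLs, cf. \cite[Theorem 5.6]{Pac}.

Theorem \ref{thm:main} gives slightly more than \cite{Pac}. It allows decaying
and growing AC ends at the same time, and it computes both dimensions without
assuming stability. When $\bmu=2+\epsilon$, the dimension of $\cO$ is the sum of
Joyce's stability indices of the cones \cite{J2}. Planes, which are never stable,
do have to be excluded from \eqref{e:dims}. For $\R^m\setminus\{0\}$ and
$\lambda<0$ one has $b^1_c-s=0$, yet the puncture can slide along the plane.

\subsubsection*{Concluding remarks}
Lemmas \ref{l:barrier} and \ref{l:identities} rely on the flatness of $\C^m$, so
our argument does not reprove the theorems of \cite{McL,J2} in general Calabi-Yau
manifolds. Joyce's regularity theory \cite{J1} also goes further than
\eqref{e:regularity}, since it improves the rate of convergence at a singularity.
Theorem \ref{thm:main} concerns a fixed rate, which is why interior estimates are
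enough here.

\begin{thebibliography}{99}

\bibitem{CHS}
L. Caffarelli, R. Hardt and L. Simon, \emph{Minimal surfaces with isolated
singularities}, Manuscripta Math. \textbf{48} (1984), 1--18.

\bibitem{CL}
W.-C. Chen and C.-K. Lien, \emph{Obstructed Harvey--Lawson cones and logarithmic
special Lagrangian singularities}, arXiv:2611.30082.

\bibitem{DG}
B. Dimler and F. Gaia, \emph{Special Lagrangians with multiple isolated
singularities}, arXiv:2607.26302.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of
second order}, second edition, Springer, 1983.

\bibitem{HL}
R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math.
\textbf{148} (1982), 47--157.

\bibitem{J1}
D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical
singularities. I. Regularity}, Ann. Global Anal. Geom. \textbf{25} (2004),
201--251.

\bibitem{J2}
D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical
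singularities. II. Moduli spaces}, Ann. Global Anal. Geom. \textbf{25} (2004),
301--352.

\bibitem{Law}
G. Lawlor, \emph{The angle criterion}, Invent. Math. \textbf{95} (1989),
437--446.

\bibitem{LM}
R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on
noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12}
(1985), 409--447.

\bibitem{Mar}
S. P. Marshall, \emph{Deformations of special Lagrangian submanifolds}, D.Phil.
thesis, University of Oxford, 2002.

\bibitem{McL}
R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom.
\textbf{6} (1998), 705--747.

\bibitem{Pac:AC}
T. Pacini, \emph{Deformations of asymptotically conical special Lagrangian
submanifolds}, Pacific J. Math. \textbf{215} (2004), 151--181.

\bibitem{Pac}
T. Pacini, \emph{Special Lagrangian conifolds, I: Moduli spaces},
arXiv:1002.1222.

\bibitem{Pac:ext}
T. Pacini, \emph{Special Lagrangian conifolds, I: Moduli spaces (extended
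version)}, arXiv:1211.2800.

\bibitem{Pac:wt}
T. Pacini, \emph{Desingularizing isolated conical singularities: uniform
estimates via weighted Sobolev spaces}, arXiv:1005.3511.

\bibitem{W}
A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv.
Math. \textbf{6} (1971), 329--346.

\bibitem{Ye}
G. Ye, \emph{Special Lagrangians with cylindrical tangent cones},
arXiv:2604.21114.

\end{thebibliography}

\end{document}
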